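\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Ql}{\bar{\mathbb{Q}}_\ell}
\newcommand{\cH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\AG}{\mathcal{A}_G}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
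\newcommand{\rs}{\mathrm{rs}}
\newcommand{\DG}{\mathrm{D}^{\mathrm{b}}_{G,\mathrm{c}}}
\newcommand{\DSpr}{\mathrm{D}^{\mathrm{b}}_{G,\mathrm{Spr}}(\mathcal{N})}
\newcommand{\dg}{\mathcal{D}^{\mathrm{dg}}}
\newcommand{\dgf}{\mathcal{D}^{\mathrm{dg}}_{\mathrm{f}}}

\begin{document}

\title[The derived Springer correspondence]{The regular semisimple locus\\ and the derived Springer correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Rider describes the Springer block of the equivariant derived category of the nilpotent cone by dg-modules over the smash product of the Weyl group with a polynomial ring. We give a short proof, valid in every characteristic. The functor is built from cochains on the regular semisimple locus, and a dimension count shows that it is an equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Equivariant derived categories can often be described by differential graded (dg) modules over an explicit ring. The basic example is the case of a point, due to Bernstein and Lunts \cite{BL}. For the nilpotent cone $\N$ of a connected reductive group $G$, such a description was found by Rider. Let $\DSpr$ be the triangulated category that the simple summands of the Springer sheaf $\bA$ generate in the equivariant derived category. Rider's derived Springer correspondence \cite[Theorem 7.9]{R} is an equivalence
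\begin{equation}\label{eq:main}
\DSpr\cong\dgf\bigl(\Ql[W]\#\cH^\bullet_G(\B)\bigr).
\end{equation}
Here $W$ is the Weyl group, $\B$ is the flag variety, and $\dgf$ stands for the derived category of finitely generated dg-modules. Rider works over $\bar{\mathbb{F}}_q$ in good characteristic. We prove \eqref{eq:main} over any algebraically closed field (Theorem \ref{thm:main}).

The difficulty in \eqref{eq:main} is to control the endomorphisms of $\bA$ at the level of cochains. This is done with a mixed category and Koszul duality in \cite{R}, and for the other blocks by Rider and Russell in \cite{RR}. The most direct earlier proof that we know is that of Polishchuk and Van den Bergh \cite{PV}. They start from the computation of the ring $\Hom^\bullet(\bA,\bA)$ by Lusztig and Kato \cite{L2,K}, lift Frobenius to a dg-enhancement, and prove a general theorem that purity implies formality. Antor develops this method further in \cite{A}, and Gunningham points out a Hodge-theoretic variant in \cite{G}. Graded motivic versions are due to Eberhardt and Stroppel \cite{E,ES}. Laumon and Letellier \cite{LL} realize and generalize the equivalence by cohomological correspondences, using Postnikov diagrams.

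We work instead with the Grothendieck--Springer sheaf $\bK$ on the Lie algebra. Let $\langle\bK\rangle$ be the triangulated category generated by its summands. We write down two triangulated functors
\[
\DSpr\xleftarrow{\ i^*\ }\langle\bK\rangle\xrightarrow{\ \cL\ }\dgf\bigl(\Ql[W]\#\cH^\bullet_G(\B)\bigr),
\]
the first of which is pullback to $\N$. The proof rests on two observations. First, the regular semisimple locus has the $W$-cover $G/T\times\ft^{\rs}$, and the equivariant cochains of this cover are the tensor product of $\cH^\bullet_G(\B)$ with the cochains of $\ft^{\rs}$. A $W$-fixed point of $\ft^{\rs}$ would allow us to discard the second factor. There is usually no such point, but the cochains of any connected $W$-variety have a $W$-equivariant augmentation, which serves just as well. This defines $\cL$. Second, $\cL$ is surjective on $\Hom^\bullet(\bK,\bK)$, because it sends Chern classes and deck transformations to the generators of the smash product. The Bruhat decomposition bounds the dimensions, so $\cL$ is bijective there. The same bound handles $i^*$.

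Thus the proof needs no Frobenius action, formality criterion, or Koszul duality, and it computes the ring $\Hom^\bullet(\bA,\bA)$ instead of assuming it. Like \cite{PV}, it uses an enhancement of the derived category, in our case together with its tensor product. We do not treat the mixed equivalences that are also proved in \cite{R}.

\subsection*{Organization of the paper}
Section \ref{sec:basics} states the general facts we use and constructs the augmentation (Lemma \ref{lem:retract}). Section \ref{sec:springer} contains the classical geometry, with proofs that apply in all characteristics. In Section \ref{sec:main}, we define $\cL$ and prove \eqref{eq:main}.

\subsection*{Acknowledgments}
Several ideas are borrowed. Extending deck transformations from the regular semisimple locus is Lusztig's construction of the Springer action \cite{L1}. Proposition \ref{prop:res} is an equivariant form of the argument of Borho and MacPherson \cite{BM}, which combines a faithful action with a dimension count. The use of the Steinberg variety follows \cite[\S8.6]{CG}. Lifting polynomial generators to commuting cocycles is the method of \cite[\S12]{BL}, and passing to a connected subalgebra is a standard device of rational homotopy theory (see \cite{FHT}). Our contribution is the use of that device to construct $\cL$.

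\section{Basics on cochains and dg-modules}\label{sec:basics}

Varieties are defined over an algebraically closed field in which $\ell$ is invertible. Sheaves and algebras have coefficients in $\Ql$, sheaf functors are derived, and Tate twists are trivialized. For a $G$-variety $X$, we write $\DG(X)$ for the constructible equivariant derived category, $\one_X$ for the constant sheaf, and $\omega_X$ for the dualizing complex.

Fix a maximal torus and a Borel subgroup $T\subset B=TU$ of $G$, and put
\[
S=\cH^\bullet_G(\B)=\cH^\bullet_G(G/T).
\]
This is the symmetric algebra on $S^2=X^*(T)\otimes\Ql$. The action $w\cdot gT=gw^{-1}T$ induces the usual action of $W$ on $S$, which is faithful.

By a \emph{$W$-algebra} we mean a graded-commutative dg-algebra $R$ on which $W$ acts by automorphisms. The smash product $\Ql[W]\#R$ is $\Ql[W]\otimes R$ with the relation $wr=w(r)w$. Its dg-modules are the $W$-equivariant dg-modules over $R$, and we denote their derived category by $\dg(\Ql[W]\#R)$. We give $S$ the zero differential and put
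\[
\AG=\Ql[W]\#S.
\]
We use left modules. The side is immaterial, because $s\mapsto s$, $w\mapsto w^{-1}$ defines an isomorphism $\AG\cong\AG^{\mathrm{op}}$.

\subsection{Cochain algebras}\label{sec:cochains}
We use two standard facts, neither of which is specific to Springer theory.

\begin{enumerate}
\item[(a)] \emph{Cup products exist on cochains.} The category $\DG(X)$ is the homotopy category of an idempotent complete, $\Ql$-linear, symmetric monoidal stable $\infty$-category, functorially in $(G,X)$ under pullback. Namely, one takes the limit over $[n]\mapsto G^n\times X$ of the categories of constructible complexes of \cite{HRS}. Hence $\RG_G(X,-)=\mathrm{R}\!\Hom(\one_X,-)$ is lax symmetric monoidal, naturally in $(G,X)$. In particular, if $Y$ is a $G\times W$-variety, then $\RG_G(Y)=\RG_G(Y,\one_Y)$ is a commutative algebra in the derived $\infty$-category of $W$-representations. If $p:Y\to X$ is a $W$-invariant $G$-map, then $\RG_G(Y,p^*(-))$ is an exact functor to modules over this algebra.

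\item[(b)] \emph{In characteristic zero, they can be made strict.} Commutative algebras in the derived $\infty$-category of $W$-representations, and morphisms between them, are represented by $W$-algebras and their homomorphisms \cite[Theorem 4.5.4.7]{HA}. If $R$ represents such an algebra, then the homotopy category of its modules is $\dg(\Ql[W]\#R)$ \cite[Theorem 4.3.3.17]{HA}.
\end{enumerate}

So for any $W$-algebra $R$ representing $\RG_G(Y)$, we have a triangulated functor
\begin{equation}\label{eq:cochains}
\RG_G(Y,p^*(-)):\DG(X)\to\dg(\Ql[W]\#R).
\end{equation}

\begin{lemma}\label{lem:retract}
Let $V$ be a nonempty connected $W$-variety with trivial $G$-action, and let $Y=G/T\times V$. Then $\RG_G(Y)$ is represented by a $W$-algebra $R$ that admits a homomorphism of $W$-algebras $\rho:R\to S$ such that the composition
\[
S=\cH^\bullet_G(G/T)\to\cH^\bullet_G(Y)=\cH^\bullet(R)\xrightarrow{\rho}S
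\]
is the identity.
\end{lemma}

\begin{proof}
Represent the pullback $\RG(V)\to\RG_G(Y)$ by a homomorphism of $W$-algebras $C\to R'$. By Maschke's theorem, $d(C^0)$ has a $W$-stable complement $Q$ in $C^1$. Consider the $W$-stable dg-subalgebra
\[
C'=\Ql\cdot1\oplus Q\oplus C^2\oplus C^3\oplus\cdots\ \subset\ C.
\]
The inclusion induces an isomorphism on cohomology in positive degrees by the choice of $Q$. It does so in the other degrees because $\cH^0(V)=\Ql$ and $\cH^{<0}(V)=0$. Projection to degree zero is a homomorphism of $W$-algebras $\varepsilon:C'\to\Ql$.

By Maschke's theorem again, the map $S^2\to\cH^2(R')$ lifts to a $W$-equivariant map into the cocycles of $R'$. Since $R'$ is commutative, the lift extends to a homomorphism of $W$-algebras $S\to R'$. The product map $S\otimes C'\to R'$ is a quasi-isomorphism by the K\"unneth formula. Take $R=S\otimes C'$ and $\rho=\mathrm{id}\otimes\varepsilon$.
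\end{proof}

\subsection{Generators}
For an object $M$ of a triangulated category, let $\langle M\rangle$ be the smallest strictly full triangulated subcategory containing the direct summands of $M$. Idempotents split in $\DG(X)$ and in $\dg(\AG)$, so the following form of Beilinson's lemma \cite[Lemma 1.4]{B} applies to these categories.

\begin{lemma}\label{lem:devissage}
Let $F$ be a triangulated functor between categories in which idempotents split. If $F:\Hom^\bullet(M,M)\to\Hom^\bullet(FM,FM)$ is bijective, then $F$ restricts to an equivalence $\langle M\rangle\to\langle FM\rangle$.
\end{lemma}

\begin{proof}
Bijectivity passes to pairs of summands of $M$, and then to all pairs of objects of $\langle M\rangle$ by the five lemma. The essential image of $\langle M\rangle$ is therefore triangulated. It contains every summand of $FM$, since the idempotents of $\End(M)$ and $\End(FM)$ correspond.
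\end{proof}

Let $\dgf(\AG)\subset\dg(\AG)$ be the full subcategory of objects isomorphic to finitely generated dg-modules.

\begin{lemma}\label{lem:fg}
We have $\dgf(\AG)=\langle\AG\rangle$.
\end{lemma}

\begin{proof}
The summands of $\AG$ are the modules $\AG e$ with $e\in\Ql[W]$ idempotent. They are finitely generated and homotopically projective, and shifts and cones preserve this pair of properties. Thus $\langle\AG\rangle\subset\dgf(\AG)$.

Conversely, let $M$ be a finitely generated dg-module. Since $\AG$ is noetherian, $\cH^\bullet(M)$ is finitely generated. It has finite projective dimension by Hilbert's syzygy theorem, because an $\AG$-module that is projective over $S$ is projective (average a splitting over $W$). We induct on this dimension. If $\cH^\bullet(M)$ is projective, then by the graded Nakayama lemma it is a finite sum of shifts of modules $\AG e$. Lifting each generator $e$ to a cocycle in $eM$ gives a quasi-isomorphism from that sum to $M$. Otherwise, choose a finite sum $P$ of shifts of $\AG$ and a map $P\to M$ that is surjective on cohomology. The cohomology of its cone is a shift of the kernel of $P\to\cH^\bullet(M)$, which has smaller projective dimension. So the cone lies in $\langle\AG\rangle$, and hence so does $M$.
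\end{proof}

\begin{remark}
It follows that every finitely generated dg-module has a finitely generated homotopically projective resolution. Thus $\dgf(\AG)$ is also the localization of the homotopy category of finitely generated dg-modules at the quasi-isomorphisms.
\end{remark}

\section{Background on the Springer and Grothendieck--Springer sheaves}\label{sec:springer}

\subsection{The two sheaves}
Let $\N\subset\Lie(G)$ be the nilpotent cone and $\mu:\widetilde\N=G\times^B\Lie(U)\to\N$ the Springer map. The Springer sheaf is $\bA=\mu_*\one_{\widetilde\N}[\dim\widetilde\N]$. The definition of $\DSpr$ presupposes the classical fact that $\bA$ is a semisimple perverse sheaf \cite{BM}. We use this fact only to rewrite that definition as
\[
\DSpr=\langle\bA\rangle.
\]

Let $\fg\supset\fb=\ft\oplus\fn$ be the Lie algebras of the \emph{adjoint} group of $G$ and of the images of $B$, $T$, $U$ in it. Sheaves remain equivariant for $G$ itself. The reason for this choice is that every root $\alpha$ belongs to a basis of the root lattice, so $d\alpha$ is nonzero on $\ft$ in every characteristic. Put
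\[
\pi:\widetilde\fg=G\times^B\fb\to\fg,\qquad \bK=\pi_*\one_{\widetilde\fg}.
\]
A class $s\in S^n=\cH^n_G(\widetilde\fg)$ is a morphism $\one_{\widetilde\fg}\to\one_{\widetilde\fg}[n]$. Applying $\pi_*$ gives an element $\hat s\in\Hom^n(\bK,\bK)$.

Let $i:\N\to\fg$ be the restriction of the natural map $\Lie(G)\to\fg$. That map is an isomorphism on root spaces, so $i^{-1}(\fb)=\N\cap\Lie(B)=\Lie(U)$ as sets. Hence $\widetilde\N$ is the reduced fiber product $\N\times_\fg\widetilde\fg$, and proper base change gives
\begin{equation}\label{eq:basechange}
i^*\bK\cong\bA[-\dim\widetilde\N],\qquad \cH^\bullet_G(\N,i^*\bK)\cong\cH^\bullet_G(\widetilde\N)=S.
\end{equation}
Under the second isomorphism, $i^*\hat s$ acts as multiplication by $s$.

\subsection{The regular semisimple locus}
For $x\in\fg$, let $\delta(x)$ be the coefficient of $z^{\dim\ft}$ in $\det(z+\ad x)$. This function is $G$-invariant, and $\delta(t+n)=\prod_\alpha d\alpha(t)$ for $t\in\ft$ and $n\in\fn$. Let $\fg^{\rs}\subset\fg$ and $\ft^{\rs}\subset\ft$ be the dense open subsets where $\delta\neq0$, and put
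\[
Y=G/T\times\ft^{\rs},\qquad p:Y\to\fg,\quad p(gT,t)=\Ad(g)t.
\]
The diagonal action of $W$ on $Y$ is free, and $p$ is $W$-invariant.

\begin{lemma}\label{lem:torsor}
The map $(gT,t)\mapsto[g,t]$ identifies $Y$ with $\pi^{-1}(\fg^{\rs})$, and $p:Y\to\fg^{\rs}$ is a $W$-torsor.
\end{lemma}

\begin{proof}
Write $u\in U$ as $\prod_{\alpha>0}u_\alpha(c_\alpha)$. The $\alpha$-coordinate of $\Ad(u)t$ is $-d\alpha(t)c_\alpha$ plus a polynomial in $t$ and the $c_\beta$ with $\beta$ of smaller height. Thus $(u,t)\mapsto\Ad(u)t$ is an isomorphism $U\times\ft^{\rs}\to\ft^{\rs}+\fn=\fb\cap\fg^{\rs}$. This proves the first claim, and shows that $Y\to\fg^{\rs}$ is proper.

The differential of $p$ at $(T,t)$ is the isomorphism $\fg/\ft\oplus\ft\to\fg$, $(x,h)\mapsto[x,t]+h$. So $Y$ is finite \'etale over the connected variety $\fg^{\rs}$. The fiber over $t\in\ft^{\rs}$ is a finite $T$-stable subset of $\B$. It therefore consists of $T$-fixed points, and has at most $|W|$ elements. Since $W$ acts freely, $p$ is a torsor.
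\end{proof}

\subsection{The Steinberg varieties}

\begin{lemma}\label{lem:steinberg}
\leavevmode
\begin{enumerate}
\item For all $n$, both $\Hom^n(\bK,\bK)$ and $\Hom^n(\bA,\bA)$ have dimension at most $\dim\AG^n=|W|\dim S^n$.
\item Every endomorphism of $\bK|_{\fg^{\rs}}$ of degree zero extends to $\bK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be $\pi$ or $\mu$. It is proper, and its source is the smooth variety $G\times^B\fv$, where $\fv$ is $\fb$ or $\Lie(U)$. Let $d=\dim\B+\dim\fv$, and let $Z$ be the fiber product of $f$ with itself. Adjunction and base change give an isomorphism
\[
\Hom^n(f_*\one,f_*\one)\cong\cH_G^{n-2d}(Z,\omega_Z),
\]
compatible with restriction to $G$-stable open subsets of the target of $f$.

Let $Z_w\subset Z$ be the reduced preimage of the $G$-orbit of $(B,wB)$ in $\B\times\B$. This orbit is a bundle of affine spaces of dimension $l(w)$ over $\B$. In turn, $Z_w$ is a vector bundle over the orbit, with fiber $\fv\cap w\fv$ of dimension $\dim\fv-l(w)$. So $Z_w$ is smooth and irreducible of dimension $d$, and
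\[
\cH_G^{n-2d}(Z_w,\omega_{Z_w})\cong\cH^n_G(Z_w)\cong S^n.
\]
The long exact sequences of the stratification $Z=\bigsqcup_w Z_w$ now give (1).

For (2), take $f=\pi$. Let $Z^{\rs}$ be the preimage of $\fg^{\rs}$ in $Z$, and let $Z'$ be its complement. Each $Z_w$ meets $Z^{\rs}$, because $\ft\subset\fb\cap w\fb$. Hence $\dim Z'\leq d-1$, and $\omega_{Z'}$ is concentrated in degrees $\geq2-2d$. So the last term of the exact sequence
\[
\cH_G^{-2d}(Z,\omega_Z)\to\cH_G^{-2d}(Z^{\rs},\omega_{Z^{\rs}})\to\cH_G^{1-2d}(Z',\omega_{Z'})
\]
vanishes.
\end{proof}

\section{The derived Springer correspondence}\label{sec:main}

\subsection{The functor $\cL$}
Apply Lemma \ref{lem:retract} with $V=\ft^{\rs}$ to obtain $\rho:R\to S$. We compose \eqref{eq:cochains} with derived extension of scalars along the induced homomorphism $\Ql[W]\#R\to\AG$. This gives a triangulated functor
\[
\cL:\DG(\fg)\to\dg(\AG),\qquad \cL(\mathscr{F})=S\otimes^{L}_R\RG_G(Y,p^*\mathscr{F}).
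\]

\begin{proposition}\label{prop:L}
There is an isomorphism $\cL(\bK)\cong\AG$, and the resulting ring homomorphism
\[
\cL:\Hom^\bullet(\bK,\bK)\to\Hom^\bullet(\AG,\AG)=\AG^{\mathrm{op}}
\]
is bijective and sends $\hat s$ to $s$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:torsor} and base change,
\[
\cH^\bullet_G(Y,p^*\bK)=\cH^\bullet_G(Y\times_\fg Y).
\]
Here $W$ and $\cH^\bullet(R)=\cH_G^\bullet(Y)$ act through the first factor. Let $u$ be the class of degree zero that equals $1$ on the diagonal and $0$ elsewhere. Since $Y\times_\fg Y$ is the disjoint union of the $W$-translates of the diagonal, its cohomology is the free $\Ql[W]\#\cH^\bullet(R)$-module on $u$. A cocycle representing $u$ therefore gives a quasi-isomorphism $\Ql[W]\#R\to\RG_G(Y,p^*\bK)$. Extending scalars gives $\AG\cong\cL(\bK)$. If an element $\phi\in\Hom^\bullet(\bK,\bK)$ sends $u$ to $au$, with $a\in\Ql[W]\#\cH^\bullet(R)$, then $\cL(\phi)$ is right multiplication by $\rho(a)$.

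The endomorphism $\hat s$ acts as multiplication by the pullback of $s$ from the second factor. The two projections agree on the diagonal, so $\hat s$ sends $u$ to $su$. Thus $\cL(\hat s)=\rho(s)=s$.

The deck transformations of $Y$ act on $\bK|_{\fg^{\rs}}$, and these automorphisms extend to endomorphisms of $\bK$ by Lemma \ref{lem:steinberg}(2). They act on $\cH^\bullet_G(Y\times_\fg Y)$ through the second factor. Translating the diagonal by $w^{-1}$ in the second factor has the same effect as translating it by $w$ in the first. So for each $w\in W$, some endomorphism of $\bK$ sends $u$ to $wu$, and $\cL$ takes it to $w$.

The image of our homomorphism contains $S$ and $W$, so the homomorphism is surjective. By Lemma \ref{lem:steinberg}(1), it is bijective.
\end{proof}

Combining this with $\AG\cong\AG^{\mathrm{op}}$, we get an isomorphism of graded rings
\[
\sigma:\AG\xrightarrow{\ \sim\ }\Hom^\bullet(\bK,\bK),\qquad\sigma(s)=\hat s.
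\]

\subsection{Restriction to the nilpotent cone}

\begin{proposition}\label{prop:res}
The map $i^*:\Hom^\bullet(\bK,\bK)\to\Hom^\bullet(\bA,\bA)$ is bijective.
\end{proposition}

\begin{proof}
Through $i^*\circ\sigma$, the space $\cH^\bullet_G(\N,i^*\bK)=S$ of \eqref{eq:basechange} becomes a graded $\AG$-module on which $S$ acts by multiplication. An element $w\in W$ acts on the line $S^0$ by a nonzero scalar $c_w$. The relation $wf=w(f)w$ then shows that $w$ sends any $f\in S$ to $c_ww(f)$. Hence $\sum_w s_ww\in\AG$ acts by
\[
f\mapsto\sum_w c_ws_w\,w(f).
\]
The elements of $W$ are distinct automorphisms of the domain $S$. By Dedekind's lemma on the independence of characters, they are linearly independent over its fraction field. So the module is faithful, and $i^*\circ\sigma$ is injective. By Lemma \ref{lem:steinberg}(1), it is bijective.
\end{proof}

\begin{theorem}[Derived Springer correspondence]\label{thm:main}
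Let $G$ be a connected reductive group over an algebraically closed field of characteristic different from $\ell$. There is an equivalence of triangulated categories
\[
\DSpr\cong\dgf\bigl(\Ql[W]\#\cH^\bullet_G(\B)\bigr)
\]
that takes $\bA$ to the free module of rank one.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:devissage} and Propositions \ref{prop:L} and \ref{prop:res}, the functors
\[
\langle\bA\rangle\xleftarrow{\ i^*[\dim\widetilde\N]\ }\langle\bK\rangle\xrightarrow{\ \cL\ }\langle\AG\rangle
\]
are equivalences. The category on the left is $\DSpr$, and the one on the right is $\dgf(\AG)$ by Lemma \ref{lem:fg}.
\end{proof}

\begin{remark}
In degree zero, $i^*\circ\sigma$ is the isomorphism $\Ql[W]\cong\End(\bA)$ of \cite{BM}, given by Lusztig's action. For an irreducible representation $V_\chi$ of $W$, the equivalence takes the simple summand $\Hom_W(V_\chi,\bA)$ to $V_\chi^*\otimes\cH^\bullet_G(\B)$, as does the equivalence of \cite{R}.
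\end{remark}

\end{document}
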